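\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\I}{{\cal I}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\cd}{\!\cdot\!}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\LARGE\bf SUSY-QCD corrections to the top quark\\[1mm]
spin analysing power at order $\alpha_s^2$}\\[5mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf Abstract:}
\end{center}
\noindent
At order $\alpha_s$, virtual squarks and gluinos do not change the
correlation between the top quark spin and the lepton direction in
$t(\up)\to b l^+\nu_l$. We show that they do change it at order
$\alpha_s^2$, and we derive the complete correction of this order for a
massless $b$ quark. The result is differential in the lepton energy and the
$W$ virtuality, and it is exact in the superpartner masses and in the stop
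mixing angle and phase. For heavy superpartners we integrate it in closed
form. For equal masses it is dominated by the loop correction to gluon
emission: the $tbW$ form factors alone give the wrong sign and about one
twentieth of the size.

\section{Introduction}

Measurements of top quark polarization and spin correlations use the charged
lepton as a polarimeter and take its analysing power $\kappa$ from theory.
At Born level the lepton distribution is an energy spectrum times
$1+|{\bf P}|\cos\theta$, so that $\kappa=1$. Gluons break this factorization
and give $\kappa=1-0.015\,\alpha_s$ \cite{cjk}. The Standard Model (SM) decay
distributions are now known at order $\alpha_s^2$ \cite{nnlo,bcm}.

The SUSY-QCD corrections are known at order $\alpha_s$. The width was treated
in \cite{width}, and the helicity fractions and form factors in \cite{later}.
Brandenburg and Maniatis \cite{bm} obtained the fully differential
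distribution for polarized top quarks and found that the SUSY-QCD terms
preserve the factorization. This is an instance of the theorem that anomalous
$tbW$ couplings do not affect $\kappa$ at linear order \cite{theorem}, which
rests on the vanishing of one Born amplitude \cite{gprs}. The theorem does not
cover final states with a gluon. For local dipole operators, QCD corrections
have been computed for the width and the helicity fractions \cite{eft} and
included in simulations \cite{mc}.

Here we carry the factorization result of \cite{bm} to order $\alpha_s^2$,
where the first SUSY-QCD effect on $\kappa$ appears. To our knowledge this
correction has not been calculated before. The vanishing Born amplitude
removes all two-loop graphs from the problem. What remains is mainly the
squark--gluino correction to $t\to bl^+\nu_l g$. The same graphs enter
$gb\to tW$ in crossed kinematics \cite{tw}; we derive them here in a form
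suited to the decay.

Section 2 contains the amplitude, the exact correction and its heavy-mass
limit. Section 3 gives numerical values, and section 4 summarizes.

\section{Analytic results}

We work at lowest order in the weak coupling. We neglect the lepton masses,
generation mixing and $m_b$, and with it sbottom mixing. The interaction is
\begin{equation}
{\cal L}=\sqrt2\,g_s\,\bar q\,T^a
\left[P_L\tilde q_R-P_R\tilde q_L\right]\tilde g_a+{\rm h.c.}
\end{equation}
The top pole mass is $m$, the gluino mass is $\mg>0$, and the masses of
$\tilde t_{1,2}$ and $\tilde b_L$ are $M_{1,2}$ and $M_b$. All squark and
gluino masses are assumed to exceed $m/2$, so that none of these particles is
produced. With $\tilde t_L=\sum_iL_i\tilde t_i$ and
$\tilde t_R=\sum_iR_i\tilde t_i$ we define
\begin{gather}
\rho=|L_i|^2,\qquad \rho'=|R_i|^2,\qquad \sigma=L_iR_i^*,\nonumber\\
\lambda=\frac{\alpha_s}{2\pi},\qquad C_g=\frac{C_A}{2}=\frac32,\qquad
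C_s=C_F-C_g=-\frac16 .
\end{gather}
The index $i$ on $\rho,\rho',\sigma$ is suppressed, and $\sigma$ may be complex.

The top momentum is $p$. The $b$ quark, lepton, neutrino and gluon have
momenta $b,l,\nu,k$, and
\begin{equation}
q=l+\nu,\quad x=\frac{2p\cd l}{m^2},\quad y=\frac{q^2}{m^2},\quad
s=2p\cd k,\quad t=2b\cd k .
\end{equation}
For massless momenta $|j\rangle=P_Ru(j)$, $|j]=P_Lu(j)$ and
$\langle jj'\rangle[j'j]=2j\cd j'$. The lepton current
$J^\mu=\langle\nu|\gamma^\mu|l]$ satisfies $J\cd q=0$ and
$\slashed JP_L=2|\nu\rangle[l|$. The top spinor is $U$.

\paragraph{The contributions of order $\alpha_s^2$.}
Fix the lepton momentum in the top rest frame and integrate over everything
else at fixed $y$. By rotational symmetry about the lepton axis,
\begin{equation}\label{dist}
\frac{d\Gamma}{dx\,dy\,d\cos\theta}={\cal N}(y)
\left[f_\up\,(1+|{\bf P}|\cos\theta)+f_\dn\,(1-|{\bf P}|\cos\theta)\right].
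\end{equation}
Here $\theta$ is the angle between the lepton and the polarization ${\bf P}$,
and $f_\up$, $f_\dn$ are the rates for top spin parallel and antiparallel to
the lepton. The factor ${\cal N}$ contains the couplings and the $W$
propagator. It is fixed by the Born value $f_\up=x(1-x)$ for $y<x<1$. The
analysing power at given $x,y$ is $(f_\up-f_\dn)/(f_\up+f_\dn)$.

Using $l$ as the spin reference vector, as in \cite{ce,bcm}, we have
\begin{equation}\label{zero}
U_\dn=\frac{(\slashed p+m)|l]}{\sqrt{2p\cd l}},\qquad
\slashed JP_LU_\dn=0 .
\end{equation}
The Born amplitude for $U_\dn$ thus vanishes \cite{gprs}, and so does its
interference with any two-loop amplitude. Final states with two additional
partons enter at order $\alpha_s^2$ through tree graphs, which contain no
superpartners. Hence the superpartner-dependent part $\delta f_\dn$ of order
$\alpha_s^2$ has exactly two sources:
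\begin{itemize}
\item[(i)] the square of the one-loop amplitude for $t\to bl^+\nu_l$;
\item[(ii)] the interference of the tree amplitude ${\cal M}_0$ for
$t\to bl^+\nu_lg$ with its squark--gluino correction ${\cal M}_1$.
\end{itemize}
Superpartner loops on the external gluon are absorbed by taking $\alpha_s$ to
be the SM coupling.

\paragraph{The radiative amplitude.}
We remove the couplings and the colour matrix, so that the tree vertices are
$\slashed JP_L$ and $\slashed\ep$, where $\ep$ is the polarization vector of
the outgoing gluon. With $\Phi=\slashed k\slashed\ep$,
\begin{equation}
{\cal M}_0=\langle b|\left\{\slashed JP_L\frac{2\ep\cd p-\Phi}{s}
+\frac{\Phi-2\ep\cd b}{t}\slashed JP_L\right\}U .
\end{equation}
The inverse top propagator is $\slashed p-m+\Sigma$, with
\begin{align}
\Sigma(p)&=\lambda C_F\sum_i\int\!\frac{d^d\ell}{i\pi^{d/2}}\,
\frac{\slashed\ell(\rho P_L+\rho'P_R)-\mg(\sigma P_R+\sigma^*P_L)}
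{(\ell^2-\mg^2)\,((p-\ell)^2-M_i^2)}\nonumber\\
&\equiv\slashed p\,(\Sigma_LP_L+\Sigma_RP_R)-\Sigma^S_LP_L-\Sigma^S_RP_R .
\label{sigma}
\end{align}
The other loops arise by attaching the $W$ and the gluon to this graph.
Attaching them to a squark line of momentum $P$ gives $-2J\cd P$ and
$-2\ep\cd P$, and attaching both at one point gives $-2\ep\cd J$. The $W$
projects on the left-handed squark and turns the numerator into
\begin{equation}
n(\ell)=P_R(\rho\,\slashed\ell-\mg\sigma).
\end{equation}
Gluon emission from a squark has colour factor $C_s$. Emission from the gluino
has colour factor $C_g$ and the numerator
\begin{equation}\label{second}
-(\slashed\ell-\slashed k+\mg)\slashed\ep(\slashed\ell+\mg)
=-(2\ep\cd\ell-\Phi)(\slashed\ell+\mg)+\slashed\ep\,(\ell^2-\mg^2).
\end{equation}
This is the familiar second-order form of a fermion line \cite{cs}. The two
propagators next to the gluon vertex are combined with
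\begin{equation}
\frac1{(P^2-M^2)((P-k)^2-M^2)}=\int_0^1\frac{d\tau}{((P-\tau k)^2-M^2)^2}.
\end{equation}
Every box then has the denominator of a triangle. Let $z,u,v$ be the Feynman
parameters of gluino, stop and sbottom, with $z+u+v=1$, and put
\begin{align}
\I[f]&=\lambda\sum_i\int_0^1\!d\tau\int_0^1\!du\int_0^{1-u}\!dv\;f ,\nonumber\\
\Delta(p_1^2,p_2^2,p_3^2)&=z\mg^2+uM_i^2+vM_b^2
-zu\,p_1^2-zv\,p_2^2-uv\,p_3^2 ,\nonumber\\
D_j(p^2)&=z\mg^2+(1-z)M_j^2-z(1-z)p^2\qquad(j=1,2,b).
\end{align}
All arguments below obey $p_2^2+p_3^2\le p_1^2\le m^2$. The momentum terms in
$\Delta$ are therefore at most $m^2[zu+v\max(z,u)]\le m^2/4$, and $\Delta$ and
$D_j$ are strictly positive. We drop the ultraviolet constant, which cancels
against the on-shell counterterms.

The $W$ vertex with top momentum $p_1$ and bottom momentum $p_2$ is
\begin{align}
V(p_1,p_2)&=F(p_1^2,p_2^2)\,\slashed JP_L
+2C_F\,p_1\cd J\;\I\!\left[\frac{z\,n(up_1+vp_2)}{\Delta(p_1^2,p_2^2,q^2)}\right],
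\nonumber\\
F(p_1^2,p_2^2)&=-C_F\,\I[\rho\ln\Delta(p_1^2,p_2^2,q^2)]
+\tfrac12(\delta Z_L^t+\delta Z_L^b),\nonumber\\
\delta Z^t_L&=\lambda C_F\sum_i\int_0^1\!dz\,(1-z)\Big\{\rho\ln D_i(m^2)
-z\,\frac{(1-z)m^2-2m\mg\re\sigma}{D_i(m^2)}\Big\},\nonumber\\
\delta Z^b_L&=\lambda C_F\int_0^1\!dz\,(1-z)\ln D_b(0).
\end{align}
We also need
\begin{equation}\label{H}
H(p_1^2)=2mC_F\,\I\!\left[\frac{z\mu}{\Delta(p_1^2,0,q^2)}\right],\qquad
\mu=\rho\,um-\mg\sigma .
\end{equation}
On shell, $V=F\slashed JP_L+H\,p\cd J\,P_R/m$. Without arguments, $F$ and $H$
denote these on-shell values. They are the renormalized left-handed form
factor and $H_R$ of \cite{bm}.

Next consider the top self-energy together with the $ttg$ vertex $\Lambda$.
Their sum vanishes for $\ep=k$, because then
$\Lambda=\Sigma(p)-\Sigma(p-k)$. We may therefore evaluate it with
$\ep\cd p=0$. From (\ref{second}),
\[
\Lambda U=\left[\slashed\ep(\Lambda_LP_L+\Lambda_RP_R)
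+\Phi(\chi_LP_L+\chi_RP_R)\right]U ,
\]
where, with ${\sf L}_\tau=-\ln D_i(m^2-\tau s)$,
\begin{align}
\Lambda_L&=\lambda\sum_i\rho\int_0^1\!dz\,d\tau
\left[C_F(1-z){\sf L}_\tau+C_g({\sf L}_1-{\sf L}_\tau)\right],\nonumber\\
\chi_L&=-\lambda C_g\sum_i\int_0^1\!dz\,d\tau\,
\frac{z\,[(1-z)m\rho'-\mg\sigma^*]}{D_i(m^2-\tau s)} .
\end{align}
Exchanging $L\leftrightarrow R$ means $\rho\leftrightarrow\rho'$ and
$\sigma\leftrightarrow\sigma^*$. In this gauge the Dirac equation gives
$s\slashed\ep U=(\slashed p-m)\Phi U$. The counterterms drop out on using the
on-shell conditions, and the two graphs add up to
$-\langle b|\slashed JP_L(K+\tilde K\slashed p/m)\Phi U/s$, with
\begin{align}
sK={}&-(m^2-s)[\Lambda_L-\Sigma_L(m^2-s)]+m^2[\Lambda_R-\Sigma_R(m^2)]
\nonumber\\
&-m[\Sigma_L^S(m^2-s)-\Sigma_L^S(m^2)]-ms\chi_L .
\end{align}
For $\tilde K$, exchange $L\leftrightarrow R$ and replace the first prefactor
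$m^2-s$ by $m^2$. After an integration by parts in $\tau$ the colour factors
combine into $c(z)=C_g-(1-z)C_F$:
\begin{align}
K&=\lambda\sum_i\int_0^1\!dz\,d\tau\,z\,c(z)\,
\frac{(1-z)[\rho\tau(m^2-s)+\rho'(1-\tau)m^2]-m\mg\sigma^*}{D_i(m^2-\tau s)},
\nonumber\\
\tilde K&=\lambda\sum_i\int_0^1\!dz\,d\tau\,z\,c(z)\,
\frac{(1-z)m^2[\rho'\tau+\rho(1-\tau)]-m\mg\sigma}{D_i(m^2-\tau s)},\nonumber\\
K_b&=\lambda\,t\int_0^1\!dz\,d\tau\,\frac{z(1-z)\,\tau\,c(z)}{D_b(\tau t)} .
\label{K}
\end{align}
The last line is the same calculation for the $b$ leg, with $m=0$, $\rho=1$
and $s\to-t$.

In the box where the gluon leaves line $a$, the loop momentum is shifted by
$\ell_a=up+vb+w_ak$. The gluon and $W$ vertices then carry momenta $P_a$ and
$Q_a$:
\begin{center}\small
\begin{tabular}{c|ccccccl}
$a$&$C_a$&$z_a$&$\eta_a$&$w_a$&$P_a$&$Q_a$&$\Delta_a$\\ \hline
$\tilde g$&$C_g$&$z$&$+1$&$v+z\tau$&$\ell_a$&$p-\ell_a$&
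$\Delta(m^2-\tau s,(1-\tau)t,q^2)$\\
$\tilde t$&$C_s$&$u$&$-1$&$-u\tau$&$p-\ell_a$&$b-\ell_a$&
$\Delta(m^2-\tau s,0,q^2+(1-\tau)(s-t))$\\
$\tilde b$&$C_s$&$v$&$-1$&$v(1-\tau)$&$b-\ell_a$&$p-\ell_a$&
$\Delta(m^2,(1-\tau)t,q^2+\tau(s-t))$
\end{tabular}
\end{center}
After the shift, the loop integration replaces $1$ by $z_a/\Delta_a^2$ and
$\ell^\alpha\ell^\beta$ by $-z_ag^{\alpha\beta}/(2\Delta_a)$. With
$\Delta_0=\Delta(m^2,0,q^2+s-t)$, the three boxes and the contact graph give
\begin{align}
B={}&\sum_aC_a\,\I\Big[z_a\Big(\frac{4n(\ell_a)\,\ep\cd P_a\,J\cd Q_a}{\Delta_a^2}
+2\,\frac{\eta_a[n(\ell_a)\,\ep\cd J-\rho\slashed\ep\,J\cd Q_a]
+\rho\slashed J\,\ep\cd P_a}{\Delta_a}\Big)\Big]\nonumber\\
&+C_g\,\I\Big[\frac{2\rho z\,\slashed\ep\;b\cd J}{\Delta(m^2-s,0,q^2)}
-z\Phi\Big(\frac{2n(\ell_{\tilde g})J\cd Q_{\tilde g}}{\Delta_{\tilde g}^2}
+\frac{\rho\slashed J}{\Delta_{\tilde g}}\Big)\Big]\nonumber\\
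&+2C_s\,\ep\cd J\;\I\Big[\frac{n(up+vb)}{\Delta_0}\Big].\label{B}
\end{align}
The second line comes from the $\slashed\ep$ and $\Phi$ terms in
(\ref{second}). For any top spin and gluon polarization we thus have
\begin{align}
{\cal M}_1=\langle b|\Big\{&V(p-k,b)\frac{2\ep\cd p-\Phi}{s}
+\frac{\Phi-2\ep\cd b}{t}V(p,b+k)\nonumber\\
&-\slashed JP_L\Big(K+\tilde K\frac{\slashed p}{m}\Big)\frac{\Phi}{s}
+K_b\frac{\Phi}{t}\slashed JP_L+B\Big\}U .\label{M1}
\end{align}

\paragraph{Top spin antiparallel to the lepton.}
From now on $m=1$, unless it is written explicitly. By (\ref{zero}),
${\cal M}_0=-\langle b|\slashed JP_L\Phi U_\dn/s$. This vanishes for negative
gluon helicity, where $P_L\Phi=0$. For positive helicity we choose
\begin{equation}
\slashed\ep=\sqrt2\,\frac{|k]\langle b|+|b\rangle[k|}{\langle bk\rangle},\qquad
\Phi=-\sqrt2\,|k][k| ,
\end{equation}
so that $\ep\cd b=0$ and $\langle b|\slashed\ep=\langle b|\Phi=0$. Then
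\begin{equation}\label{M0}
{\cal M}_0=-\frac{2\sqrt2\,\langle b\nu\rangle[lk]^2}{s\sqrt x}.
\end{equation}
In (\ref{M1}) the $b$-leg terms and the $\tilde K$ term vanish, as do all terms
of $B$ with $\slashed\ep$, $\slashed J$ or $\Phi$. Define
\begin{equation}
\omega=\frac{\langle b\nu\rangle[\nu l]}{\langle bk\rangle[kl]},\qquad
Y_b=1-y-s-t\omega,\qquad Y_k=s-t-\frac y\omega .
\end{equation}
From $\ep\cd J=\sqrt2\langle\nu b\rangle[kl]/\langle bk\rangle$, momentum
conservation and the Schouten identity,
\begin{align}
\ep\cd J\,\langle b|\slashed kU_\dn&=\tfrac s2{\cal M}_0,&
\langle b|U_\dn&=(1+\omega)\langle b|\slashed kU_\dn,\nonumber\\
2\,\ep\cd p\;b\cd J&=Y_b\,\ep\cd J,&
2\,\ep\cd p\;k\cd J&=Y_k\,\ep\cd J .
\end{align}
Moreover $\ep\cd P_a=\pi_a\,\ep\cd p$ and
$J\cd Q_a=z\,b\cd J+\gamma_a\,k\cd J$, where for $a=\tilde g,\tilde t,\tilde b$
\[
\pi_a=u,\ 1-u,\ -u,\qquad\qquad \gamma_a=z(1-\tau),\ -u(1-\tau),\ z+v\tau .
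\]
Inserting these relations, we find ${\cal M}_1=r\,{\cal M}_0$ with
\begin{align}
r={}&F(1-s,0)+K+\tfrac12(1+\omega)Y_b\,H(1-s)
+s\,C_s(1+\omega)\,\I\Big[\frac{\mu}{\Delta_0}\Big]\nonumber\\
&+s\sum_aC_a\,\I\Big[z_a\big(\mu(1+\omega)+\rho w_a\big)
\Big(\frac{\eta_a}{\Delta_a}+\frac{\pi_a(zY_b+\gamma_aY_k)}{\Delta_a^2}\Big)\Big].
\label{r}
\end{align}

To parametrize the phase space, put the lepton along the third axis of the top
rest frame. For $j=b,\nu,k$ let $j^+=2j\cd l$ and $\zeta_j=(j^1+ij^2)/j^+$.
Phases can be chosen such that $[jl]=\sqrt{j^+}$ and
$\langle jj'\rangle=\sqrt{j^+j'^+}\,(\zeta_j-\zeta_{j'})$. We write
\begin{equation}
k^+=xh,\quad h_0=1-\frac yx,\quad S=1-x+xh,\quad
Z=x\zeta_k,\quad X=y(\zeta_b-\zeta_\nu).
\end{equation}
Then $\nu^+=y$, $b^+=x(h_0-h)$ and $(b+\nu)^2=S-s$. Conservation of transverse
momentum gives $\zeta_b-\zeta_k=(X-Z)/[x(1-h)]$. Hence
\begin{align}
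|Z|^2&=\frac{s-h}{h},& |X|^2&=\frac{y(S-s)}{x(h_0-h)},\nonumber\\
t&=\frac{h(h_0-h)}{(1-h)^2}\,|X-Z|^2,& \omega&=\frac{(1-h)X}{h\,(X-Z)} .
\label{kin}
\end{align}
Let $\phi$ be the relative phase of $X$ and $Z$. The gluon measure is
$ds\,dh/(16\pi^2)$. The $b\nu$ phase space is $dy\,d\phi/[16\pi^2x(1-h)]$,
compared with $dy/(8\pi x)$ without the gluon. Also
$|{\cal M}_0|^2=8xh^2(S-s)/s^2$, while the squared Born amplitude for parallel
spin is $4x(1-x)$. The SM rate of order $\alpha_s$ is therefore
$f_\dn=\lambda C_FW_0$, where
\begin{equation}\label{meas}
W_0=\int d\Pi,\qquad
\int d\Pi=x\int_0^{h_0}\frac{h^2\,dh}{1-h}\int_h^Sds\,\frac{S-s}{s^2}
\int_0^{2\pi}\frac{d\phi}{2\pi}.
\end{equation}

It remains to add source (i). The one-loop gluon correction to the vertex
consists of a multiple of $\slashed JP_L$, which contains all infrared
singularities and drops out by (\ref{zero}), and the term $H_0\,p\cd J\,P_R$.
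Eqs.~(22) and (23) of \cite{groote} give $H_0=\lambda C_F\ln(1-y)/y$. Using
$|p\cd J\,\langle b|U_\dn|^2=y(1-x)^2(x-y)/x$, we obtain our main result:
\begin{equation}\label{main}
\boxed{\;\delta f_\dn=\frac{y(1-x)^2(x-y)}{4x}\left(2H_0\,\re H+|H|^2\right)
+2\lambda C_F\int d\Pi\;\re r\;}
\end{equation}

No infrared subtraction is needed. Since all denominators are positive,
$|r|$ is bounded by a constant times $1+|\omega|+t|\omega|^2+1/|\omega|$.
Each of these terms is integrable by (\ref{kin}) and (\ref{meas}). Under
$\phi\to-\phi$, $t$ is unchanged and $\omega\to\omega^*$. Thus (\ref{main}) is
even in the CP phase of $\sigma$ and applies to antitop decay as well.

At order $\alpha_s$, superpartners multiply $f_\up$ by $1+2F+h_0\,\re H$
\cite{bm}. The shift of the analysing power at given $x$ and $y$ is therefore
\begin{equation}\label{kx}
\delta\kappa(x,y)=-\frac{2}{x(1-x)}
\left[\delta f_\dn-\lambda C_FW_0\,(2F+h_0\,\re H)\right].
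\end{equation}
After integration over the lepton energy, with $G=(1-y)^2(1+2y)/6$,
\begin{equation}\label{ky}
\delta\kappa(y)=-\frac2G\int_y^1dx\left[\delta f_\dn
-\lambda C_FW_0\Big(2F+\frac{1-y}{1+2y}\,\re H\Big)\right].
\end{equation}

\paragraph{Heavy superpartners.}
Let the soft masses $M_Q,M_U$ and $\mg$ be of order $M\gg m$. Let the
off-diagonal element of the stop mass matrix be $mM_{LR}$ with $M_{LR}=O(M)$.
To leading power $M_b=M_Q$, and for a smooth function $f$
\begin{equation}\label{mi}
\sum_i\rho f(M_i^2)=f(M_Q^2),\qquad
\sum_i\sigma f(M_i^2)=mM_{LR}\,\frac{f(M_Q^2)-f(M_U^2)}{M_Q^2-M_U^2}.
\end{equation}
The $1/\Delta_a^2$ terms in (\ref{r}) are then $O(M^{-4})$. In the remaining
box terms, those containing $\mu$ have the total weight
$C_gz+C_s(1-u-v)=C_Fz$ and sum to $s(1+\omega)H/2$.

Three further terms are linear in $s$. They come from $F(1-s,0)$, from $K$ and
from the $w_a$. With $D_{Q,U}=z\mg^2+(1-z)M_{Q,U}^2$ their sum is
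\begin{equation}\label{cancel}
\lambda s\int_0^1dz\,\frac{z(1-z)}{2D_Q}\left[-C_F(1-z)-c(z)+C_g\right]=0 .
\end{equation}
Writing $K_0=K|_{s=0}$, we are left with
\begin{equation}\label{rheavy}
r=F+K_0+\tfrac12H\,(1+\omega)(1-y-t\omega)+O(M^{-4}).
\end{equation}
The quantity $2\,\re K_0$ is the gluino contribution to the anomalous
chromomagnetic moment of the top quark, studied in \cite{cmdm}.

Averages over $\phi$, denoted by a bar, follow from the geometric series.
With $\Theta=\theta(|X|-|Z|)$,
\[
\overline{\Big(\frac{X}{X-Z}\Big)}=\Theta,\quad
\overline{X(X^*-Z^*)}=|X|^2,\quad
\overline{\Big(X^2\frac{X^*-Z^*}{X-Z}\Big)}=\Theta\,(|X|^2-|Z|^2).
\]
By (\ref{kin}), $(h_0-h)(|X|^2-|Z|^2)=(1-h)(1-y-h_0s/h)$. Hence $\Theta$
restricts $s$ to $s<(1-y)h/h_0$, a limit that never exceeds $S$, and
\begin{equation}\label{avg}
\overline{(1+\omega)(1-y-t\omega)}
=1-y-\frac{y(S-s)}{x(1-h)}+\Theta\,\frac{(1-h)h_0\,s}{h^2}.
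\end{equation}
The $s$ integration is elementary. Up to $O(M^{-4})$,
\begin{equation}\label{fheavy}
\delta f_\dn=\lambda C_F\left\{2W_0\,\re(F+K_0)
+\left[(1-y)W_0-yW_1+W_2+W_3\right]\re H\right\},
\end{equation}
where
\begin{align}
W_0&=x\int_0^{h_0}dh\Big[(1-x)h-\frac{h^2}{1-h}\ln\frac Sh\Big],\nonumber\\
W_1&=\int_0^{h_0}\frac{dh}{(1-h)^2}\Big[h(S^2-h^2)-2Sh^2\ln\frac Sh\Big],
\nonumber\\
W_2&=\frac{(x-y)^2}{2x}\Big[(2-x-y)\ln\frac{x(1-y)}{x-y}-\frac{y(1-x)}{x}\Big],
\nonumber\\
W_3&=\frac{(1-x)^2(x-y)}{2x}\ln(1-y).
\end{align}
Here $W_1$ and $W_2$ come from the last two terms of (\ref{avg}), and $W_3$
from source (i).

Now let $A_n=\int_y^1W_n\,dx$. For $n=0,1$ substitute $g=1-h$ and $a=xg$. The
domain becomes $y<a<g<1$, and $y$ appears only as the lower limit. Using
\[
\int_a^1dg\,\frac{(1-g)^2}{g^3}\ln\frac{1-a}{1-g}
=\frac{1-a}{2a}+\frac32\ln a+\Li(1-a),
\]
we find
\begin{align}
A_0&=\int_y^1da\;a\left[\tfrac12(1-a)-\tfrac12\ln a-\Li(1-a)\right],\nonumber\\
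A_1&=\int_y^1da\left[\tfrac12(1-a)(7-a)+3a\ln a-2(1-a)\Li(1-a)\right].
\end{align}
These two integrals and $A_2$ are done by parts, and $A_3$ is elementary:
\begin{align}
A_0&=\tfrac16(1-y)(5+2y-y^2)+\tfrac12y(1+y)\ln y-\tfrac12(1-y^2)\Li(1-y),
\nonumber\\
A_1&=\tfrac16(1-y)(10-17y+y^2)+y(1-2y)\ln y-(1-y)^2\Li(1-y),\nonumber\\
A_2&=\tfrac1{12}y(1-y)(2-15y)+\tfrac1{12}y^2(6-13y)\ln y
+\tfrac12y^2(2-y)\Li(1-y),\nonumber\\
A_3&=\tfrac12\ln(1-y)\left[\tfrac16(1-y)(2+5y-y^2)+y\ln y\right].\label{A}
\end{align}
The form factor $F$ cancels in (\ref{ky}), and
\begin{gather}
\boxed{\;\delta\kappa(y)=-\frac{2\lambda C_F}{G}
\left[2A_0\,\re K_0+A_H\,\re H\right]+O(M^{-4})\;}\label{closed}\\
A_H=\frac{2y(1-y)}{1+2y}A_0-yA_1+A_2+A_3 .\nonumber
\end{gather}

\paragraph{Checks.}
First, at $k=0$ the coefficients of $\mu/\Delta^2$ in the boxes add up to
$C_guz^2+C_sz[u(1-u)-uv]=C_Fuz^2$. In our gauge the boxes and the contact graph
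then reduce to
$(H\,\ep\cd J+2\,\ep\cd p\;p\cd J\;\partial H/\partial p_1^2)\langle b|U_\dn$,
as Low's theorem \cite{low} requires.

Second, at dimension six the equations of motion leave only dipole couplings
of an on-shell gluon to a quark line. The terms in (\ref{cancel}) must
therefore cancel. They do so separately for $C_F$ and $C_g$, although they
arise from three different classes of graphs.

Third, for $y\to0$ one has $J\propto q$, so $H$ merely rescales the vertex and
cannot affect $\kappa$. Indeed $A_H(0)=0$.

\section{Numerical analysis}

All numbers below follow by inserting values into the closed formulae; we have
not integrated (\ref{main}) numerically. We use the narrow width approximation
with $m=172.6$ GeV and $y=m_W^2/m^2=0.217$. Then $G=0.1465$ and
\begin{center}
\begin{tabular}{c|ccccc}
&$A_0$&$A_1$&$A_2$&$A_3$&$A_H$\\ \hline
value $\times\,10^{3}$&$5.201$&$3.779$&$6.877$&$-7.938$&$-0.649$
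\end{tabular}
\end{center}
The SM deviation is $1-\kappa=2\lambda C_FA_0/G=0.0151\,\alpha_s$. This agrees
with \cite{cjk} and tests both (\ref{M0}) and the measure (\ref{meas}).
Eq.~(\ref{closed}) becomes
\begin{equation}\label{num}
\delta\kappa=-\alpha_s\left[3.01\times10^{-2}\,\re K_0
-1.9\times10^{-3}\,\re H\right].
\end{equation}
The coefficient of $H$ is small because the real and virtual terms in $A_H$
nearly cancel.

To leading power, (\ref{H}), (\ref{K}) and (\ref{mi}) give
\begin{align}
K_0&=\lambda m^2\int_0^1dz\,z(1-z)\,c(z)
\Big[\frac1{2D_Q}+\frac1{2D_U}+\frac{\mg M_{LR}^*}{D_QD_U}\Big],\nonumber\\
H&=2\lambda C_Fm^2\int du\,dv\,\frac{zu}{D_Q}
\Big[1+\frac{\mg M_{LR}}{z\mg^2+uM_U^2+vM_Q^2}\Big].
\end{align}
For $M_Q=M_U=\mg=M$ these reduce to
\begin{equation}
K_0^*=\frac{5\alpha_s}{72\pi}\frac{m^2}{M^2}\Big(1+\frac{M_{LR}}{M}\Big),\qquad
H=\frac45K_0^* ,
\end{equation}
and therefore
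\begin{equation}\label{deg}
\delta\kappa=-6.3\times10^{-4}\,\alpha_s^2\,\frac{m^2}{M^2}
\Big(1+\frac{\re M_{LR}}{M}\Big).
\end{equation}
Of the coefficient, $-6.66\times10^{-4}$ comes from $K_0$ and
$+0.33\times10^{-4}$ from $H$. Inserting the form factors of \cite{bm} into a
next-to-leading order QCD calculation would capture only the second number.

For $\alpha_s=0.108$ and $M=1$ TeV, (\ref{deg}) gives
$\delta\kappa\approx-2\times10^{-7}$ without mixing and $-7\times10^{-7}$ for
$M_{LR}=2M$. The SM deviation is $1.6\times10^{-3}$. The shift is not uniform
in the lepton energy: (\ref{kx}) vanishes at $x=y$, whereas (\ref{deg}) is
nonzero. Superpartners thus contribute to the breaking of factorization
itself.

\section{Conclusions}

Our findings for the decay $t(\up)\to bl^+\nu_l\,(g)$ are the following.

\noindent
1. SUSY-QCD corrections preserve the factorization of the lepton distribution
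at order $\alpha_s$ \cite{bm}, but not at order $\alpha_s^2$.
Eqs.~(\ref{r}) and (\ref{main}) give the complete factorization-breaking term
for $m_b=0$, for all superpartner masses above $m/2$, and for any stop mixing
angle and phase. Together with the SM calculations \cite{nnlo,bcm}, this
determines the lepton analysing power in supersymmetric QCD through order
$\alpha_s^2$.

\noindent
2. For heavy superpartners the shift of $\kappa$ has the closed form
(\ref{closed}). For equal masses it is dominated by the chromomagnetic term,
which no $tbW$ form factor describes.

\noindent
3. For a common mass of 1 TeV and $|M_{LR}|\le2$ TeV the shift is below
$10^{-6}$, so the SM value of $\kappa$ can be used in spin measurements.

\noindent
4. The amplitude (\ref{M1}) also gives the $\alpha_s^2$ SUSY-QCD correction to
every distribution with a resolved gluon. The corrections of this order to the
total width and to the azimuthal asymmetry of \cite{bm} need two-loop form
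factors in addition, and are not obtained here.

\end{document}
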